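\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}{-3ex plus -1ex minus -0.2ex}{-2mm}{\normalfont\bfseries}}
\makeatother
\numberwithin{equation}{subsection}

\newcommand{\kk}{\Bbbk}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\DE}{\operatorname{DR}_{\exp}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\BR}{\operatorname{Bar}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\iD}{i_\Delta}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
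\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\centerline{\Large\textbf{Divided powers and Cyclic homology over any ring}}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ginzburg's construction of cyclic homology replaces the differentials $b$ and $B$ by a contraction operator and the de Rham differential. It is valid only in characteristic zero. We give a version that holds for every algebra over every commutative ring. It uses the same two operators, acting on the extended Karoubi-de Rham complex. One completes that complex with divided powers and takes the series on which the translation $t\mapsto t+c$ acts by $e^c$. The resulting mixed complex is quasi-isomorphic to $(\Om A,b,B)$, with no correction term.

We also show that a single weight $w$ of the extended complex computes cyclic homology, in degrees $\le w$ when $w>0$, provided that $w$ is invertible in the ground ring. This condition is sharp. Once $t$ is inverted, the weight $-1$ gives a model in all degrees over $\Z$, with neither completion nor divided powers.
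\end{abstract}

\section{Introduction}
In this paper $\kk$ is an arbitrary commutative ring, $\ot$ stands for $\ot_\kk$, and $A$ is an associative $\kk$-algebra with unit. No flatness or splitting assumption is made on $A$.

\subsection{}
The de Rham differential $d$ on noncommutative forms $\Om A$ does not anticommute with the Hochschild differential $b$. The usual remedy is to replace $d$ by Connes' operator $B$. Ginzburg \cite{G} proposed to keep $d$ and to replace $b$ by an operator $\iota_\Delta$, a contraction with the double derivation $\Delta:a\mapsto 1\ot a-a\ot 1$. His main theorem \cite[\S5.2]{G} says that, in characteristic zero, the pair $(\iota_\Delta,d)$ on $\bom A=\Om A/\kk$ computes reduced cyclic homology.

The definitive form of this statement is due to Ginzburg and Schedler. Assume that $\Q\subset\kk$ and that $\kk\to A$ is a split injection. Then the complex $(\bom A(\!(u)\!),\iota_\Delta-ud)$ computes reduced periodic cyclic homology \cite[Theorem 4.2.2]{GS1}. Its two truncations compute reduced cyclic and negative cyclic homology, after an extra summand $[d\Om A,d\Om A]$ is removed \cite[\S3.2]{GS2}. The proofs divide by all positive integers, and the periodic statement is false in every positive characteristic (Proposition \ref{fail}). Our purpose is to find a form of the construction that needs no hypothesis on $\kk$ or $A$.

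\subsection{Exponential series.}
The operator $\iota_\Delta$ is the lowest term of a contraction $\iD$ acting on the extended de Rham complex $\DR_tA$, the commutator quotient of the free product $\Om A*\kk[t]$. Give weight one to $t$ and to each $da$. Let $\DE A$ consist of the divided power series
\[
x=\sum_{w\ge0}\frac{x_w}{w!},\qquad x_w\in\DR_tA\ \text{ of weight }w,\qquad x(t+c)=e^c\,x(t).
\]
This makes sense over any ring, and both $\iD$ and $d$ act on $\DE A$. Our main result, Theorem \ref{main}, is a natural quasi-isomorphism of mixed complexes
\[
(\Om A,\ b,\ B)\longrightarrow(\DE A,\ \iD,\ -d).
\]
Thus $\iD$ and $d$ compute the Hochschild, cyclic, negative and periodic homology of $A$. In characteristic zero, Ginzburg's complex is obtained from $\DE A$ by discarding the terms of order $\ge2$ in $t$ (Proposition \ref{jet}). Keeping those terms removes both the denominators and the extra summand.

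\subsection{A single weight.}
Let $\pa=d/dt$. The operators $\iD$ and $-d\pa$ make the part of each weight $w$ into a mixed complex. Negative weights appear when $t$ is inverted. Theorem \ref{weight} compares this mixed complex with $(\Om A,b,B)$, truncated in degree $w$ if $w>0$. The comparison map is a homotopy equivalence up to multiplication by $w$, and this factor is optimal. For $w=-1$ we obtain a homotopy equivalence over any ring, given by
\[
a_0\,da_1\ldots da_n\longmapsto a_0\,t^{-1}da_1\,t^{-1}\ldots t^{-1}da_n\,t^{-1}.
\]
The main theorem is proved by combining the weights $p^r-1$ for all primes $p$. We do not determine the $w$-torsion that appears in a non-invertible weight $w$, and it is not needed.

\subsection{Earlier work.}
For $\Q\subset\kk$, the homology of $\DR_tA$ was computed in \cite[\S\S5--6]{GS2}, using an exponential ``Tsygan map'' which carries $b,B$ to $\iD,d$. Tsygan \cite{T} gave another proof, and Yeung \cite{Y} treated cofibrant DG categories. Our map to $\DE A$ is a form of the Tsygan map. In characteristic zero, Theorem \ref{main} and the case $w>0$ of Theorem \ref{weight} are close to these results. What is new, to our knowledge, is their validity over an arbitrary ring, the sharp dependence on $w$, and the model obtained by inverting $t$.

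The formulas for the comparison maps have well known analytic prototypes. These are the JLO cocycle \cite{JLO}, \cite{Q}, the resolvent cocycle \cite{CPRS}, and the divided difference cocycles of \cite{NS}. Our proofs do not use harmonic decomposition. They use Fox derivatives \cite{F} and a relative version of the $X$-complex of Cuntz and Quillen \cite{CQ}.

\subsection{Layout of the paper.}
The complexes are defined in \S2 and the comparison maps in \S3. The two theorems are stated in \S4, together with their consequences, and are proved in \S5. In \S6 we give the examples that show sharpness, and a formula for the Chern character.

\section{Variants of the extended Karoubi-de Rham complex}

\subsection{Noncommutative differential forms.}
Put $\bar A=A/\kk\cdot1$, and let $\Om=\Om A=T_A(\Om^1A)$ be the DG algebra of noncommutative forms, see \cite[\S2.6]{L}. One has $\Om^n\cong A\ot\bar A^{\ot n}$ as a left $A$-module and $\Om^n\cong\bar A^{\ot n}\ot A$ as a right $A$-module. The first isomorphism identifies $\Om$ with the normalized Hochschild complex. Its differential is denoted by $b$, and Connes' operator is
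\begin{equation}\label{B}
B(a_0\,da_1\ldots da_n)=\sum_{j=0}^n(-1)^{nj}\,da_j\ldots da_n\,da_0\ldots da_{j-1}.
\end{equation}

All bimodules are central over $\kk$. For an $A$-bimodule $M$ we put $M_\natural=M/[A,M]$. Let $(\BR,b')$ be the normalized bar resolution of $A$, so that $\BR_n=A\ot\bar A^{\ot n}\ot A$ and $(\BR_\natural,b')=(\Om,b)$.

For a chain complex $C$ in degrees $\ge0$ and an integer $w>0$, let $\tau_wC$ be the quotient complex
\[
C_0\leftarrow\ldots\leftarrow C_{w-1}\leftarrow\operatorname{Coker}(C_{w+1}\to C_w).
\]
For $w<0$ we put $\tau_wC=C$. Then $(\tau_w\BR)_\natural=\tau_w\Om$, and $B$ descends to $\tau_w\Om$.

\subsection{Free products.}
Let $R$ be either $\kk[t]$ or $\kk[t,t^{-1}]$, and let $W=\Om*R$ be the coproduct of $\kk$-algebras. It is graded by the form degree $|x|$ and by the degree in $t$. Signs and commutators refer to the form degree only. There are two odd derivations $d,\iD$ of $W$ and an even derivation $\pa$, determined by
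\[
\begin{array}{lll}
d(a)=da,&d(da)=0,&d(t)=0,\\
\iD(a)=0,&\iD(da)=ta-at,&\iD(t)=0,\\
\pa(a)=0,&\pa(da)=0,&\pa(t)=1.
\end{array}
\]
They exist because a derivation of a free product can be prescribed separately on the two factors, and an $A$-linear derivation of $\Om$ is determined by an arbitrary bimodule map on $\Om^1$. Checking on generators gives
\begin{equation}\label{rel}
d^2=\iD^2=0,\qquad d\,\iD+\iD d=[t,-],\qquad[\pa,d]=[\pa,\iD]=0.
\end{equation}

For $R=\kk[t]$, the quotient $W/[W,W]$ is the extended de Rham complex $\DR_tA$ of \cite[\S2.4]{G}. For $R=\kk[t,t^{-1}]$ we denote it by $\DR_{t^{\pm1}}A$. The three operators descend to these quotients, where $d$ and $\iD$ anticommute.

The part of $\DR_tA$ of degree $0$ in $t$ is the Karoubi-de Rham complex $\DR A=\Om/[\Om,\Om]$. The part of degree $1$ is $\Om\cdot t\cong\Om$. The restriction of $\iD$ to $\DR A$ is therefore a map $\iota_\Delta:\DR^nA\to\Om^{n-1}$. This is the reduced contraction of \cite[\S3.3]{G}. The same symbol denotes its composite with $\Om\to\DR A$.

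\subsection{Weights.}
The \emph{weight} of a homogeneous element of $W$ is the sum of its form degree and its degree in $t$. The operators $\iD,d,\pa$ change the weight by $0,1,-1$. We write $W(w)$ and $\DR(w)$ for the parts of weight $w$ in $W$ and $W/[W,W]$, with the following convention:
\[
R=\kk[t]\ \text{ if }w\ge0,\qquad R=\kk[t,t^{-1}]\ \text{ if }w<0.
\]
Both are graded by form degree. For $w\ge0$ they lie in degrees $0,\ldots,w$.

A \emph{mixed complex} is a module graded in degrees $\ge 0$, with two anticommuting differentials of degrees $-1$ and $+1$. By \eqref{rel}, $(\DR(w),\iD,-d\pa)$ is a mixed complex.

\subsection{Divided powers.}\label{pd}
A \emph{translation module} is a graded $\kk$-module $N=\bigoplus_{w\ge0}N(w)$ with operators $\pa^{[j]}:N(w)\to N(w-j)$, $j\ge0$, such that
\[
\pa^{[0]}=\Id,\qquad\pa^{[i]}\pa^{[j]}=\tbinom{i+j}{i}\pa^{[i+j]}.
\]
Let $\Exp N$ be the module of sequences $(x_w)_{w\ge0}$, with $x_w\in N(w)$, such that
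\begin{equation}\label{appell}
\pa^{[j]}x_w=\tbinom wj\,x_{w-j}\qquad(0\le j\le w).
\end{equation}
This is the classical condition defining an Appell sequence.

Let $c$ be a central variable. The substitution $t\mapsto t+c$ makes each $\DR_t^nA$ a translation module, by the rule $x(t+c)=\sum_jc^j\pa^{[j]}x$. We have $\pa^{[1]}=\pa$, and all the $\pa^{[j]}$ commute with $d$ and $\iD$. If a sequence is written as a formal series $x=\sum x_w/w!$, then \eqref{appell} is the equation $x(t+c)=e^cx(t)$, read coefficient by coefficient.

\begin{defn}
Put $\DE^nA=\Exp(\DR_t^nA)$ and $\DE A=\bigoplus_n\DE^nA$. The operators $\iD$ and $d$ act on the series $\sum x_w/w!$ term by term. Since $d$ raises the weight by one, this means
\[
(\iD x)_w=\iD x_w,\qquad(dx)_w=w\cdot dx_{w-1}.
\]
\end{defn}

By \eqref{appell} we have $(dx)_w=d\pa x_w$. So both operators preserve \eqref{appell}, and $(\DE A,\iD,-d)$ is a mixed complex. No division takes place in this definition.

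\section{Calculus of divided differences}

\subsection{Divided differences.}
For $f\in R$, let $f^{[n]}(t_0,\ldots,t_n)\in R^{\ot(n+1)}$ be its $n$-th divided difference. It is symmetric, $f^{[0]}=f$, and
\begin{align}
(t_{j-1}-t_j)\,f^{[n]}&=f^{[n-1]}(t_0,\ldots,\widehat{t_j},\ldots,t_n)-f^{[n-1]}(t_0,\ldots,\widehat{t_{j-1}},\ldots,t_n),\label{dd1}\\
\pa f^{[n]}/\pa t_j&=f^{[n+1]}(t_0,\ldots,t_n,t_j).\label{dd2}
\end{align}
Taking divided differences commutes with simultaneous translation of the variables. In particular $\sum_j\pa f^{[n]}/\pa t_j=(f')^{[n]}$. These classical identities hold over $\Z$, hence over $\kk$.

For $w\ge0$, the divided difference $(t^w)^{[n]}$ is the sum of all monomials of degree $w-n$. For $w=-1$ it is $(-1)^n(t_0\cdots t_n)^{-1}$.

Given $G\in R^{\ot(n+1)}$ and $y_1,\ldots,y_n\in W$, define $G\langle y_1,\ldots,y_n\rangle\in W$ by linearity from
\[
(t_0^{j_0}\cdots t_n^{j_n})\langle y_1,\ldots,y_n\rangle=t^{j_0}y_1t^{j_1}\ldots y_nt^{j_n}.
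\]

\subsection{The comparison maps.}
Fix $w\in\Z$ and put $f=t^w$. Define a bimodule map $\Phi_w:\BR\to W(w)$ by
\[
\Phi_w(a_0\ot\ldots\ot a_{n+1})=(-1)^n\,a_0\,f^{[n]}\langle da_1,\ldots,da_n\rangle\,a_{n+1}.
\]
Let $\pi:W(w)_\natural\to\DR(w)$ be the projection, and put $\rho_w=\pi\circ(\Phi_w)_\natural:\Om\to\DR(w)$. Thus
\[
\rho_w(a_0\,da_1\ldots da_n)=(-1)^n\,a_0\,f^{[n]}\langle da_1,\ldots,da_n\rangle.
\]

\begin{prop}\label{maps}
{\sf(i)} One has $\iD\Phi_w=\Phi_wb'$, and hence $\iD\rho_w=\rho_wb$.

{\sf(ii)} One has $\rho_wB=-d\pa\rho_w$.

{\sf(iii)} For $0\le j\le w$ one has $\pa^{[j]}\rho_w=\binom wj\rho_{w-j}$. For $w<0$ one has $\pa\rho_w=w\rho_{w-1}$.
\end{prop}

\begin{proof}
Since $\iD(da)=ta-at$, we have
\[
\iD f^{[n]}\langle da_1,\ldots,da_n\rangle=\sum_{j=1}^n(-1)^{j-1}\bigl((t_{j-1}-t_j)f^{[n]}\bigr)\langle da_1,\ldots,a_j,\ldots,da_n\rangle.
\]
Apply \eqref{dd1}. Its first term has no $t$ immediately after $a_j$, and its second has no $t$ immediately before $a_j$. Combining neighbours by the Leibniz rule, we get
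\begin{multline*}
-a_1f^{[n-1]}\langle da_2,\ldots,da_n\rangle-\sum_{j=1}^{n-1}(-1)^jf^{[n-1]}\langle\ldots,d(a_ja_{j+1}),\ldots\rangle\\
-(-1)^nf^{[n-1]}\langle da_1,\ldots,da_{n-1}\rangle a_n.
\end{multline*}
This proves (i).

For (ii), apply $\rho_w$ to the $j$-th term of \eqref{B}, and rotate the result modulo commutators until it begins with $da_0$. The rotation produces the sign $(-1)^{j(n+1-j)}=(-1)^{nj}$ and merges the first and last powers of $t$. By symmetry of $f^{[n+1]}$, the outcome is
\[
(-1)^{n+1}\,da_0\,\bigl(f^{[n+1]}(t_0,\ldots,t_n,t_{j-1})\bigr)\langle da_1,\ldots,da_n\rangle,\qquad t_{-1}:=t_n.
\]
By \eqref{dd2}, the sum over $j$ is $-d\pa\rho_w(a_0\,da_1\ldots da_n)$.

Part (iii) follows from the compatibility of divided differences with translation.
\end{proof}

For $w>0$ the targets vanish in degrees $>w$, so $\Phi_w$ and $\rho_w$ factor through $\tau_w\BR$ and $\tau_w\Om$. By the proposition, $\rho=\sum_{w\ge0}\rho_w/w!$ is a morphism of mixed complexes $(\Om,b,B)\to(\DE A,\iD,-d)$. Explicitly,
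\begin{equation}\label{rho}
\rho(a_0\,da_1\ldots da_n)=(-1)^n\sum_{j_0,\ldots,j_n\ge0}\frac{a_0\,t^{j_0}\,da_1\,t^{j_1}\ldots da_n\,t^{j_n}}{(n+j_0+\ldots+j_n)!}.
\end{equation}

\section{Hochschild and Cyclic homology over any ring}

\subsection{The main theorem.}
Let $u$ have degree $-2$. The cyclic, negative and periodic homology of a mixed complex $(M,b,B)$ are the homology of $b+uB$ on
\[
M[u^{-1}]=M(\!(u)\!)/uM[\![u]\!],\qquad M[\![u]\!],\qquad M(\!(u)\!).
\]
A morphism of mixed complexes is a \emph{quasi-isomorphism} if it is one for $b$. It then induces isomorphisms on all three theories, see \cite[\S\S2.5, 5.1]{L}. For $M=\Om$ these are $HC(A)$, $HC^-(A)$ and $HP(A)$, taken relative to $\kk$.

\begin{thm}\label{main}
For any commutative ring $\kk$ and any $\kk$-algebra $A$, the map \eqref{rho} is a quasi-isomorphism of mixed complexes
\[
\rho:(\Om A,\ b,\ B)\longrightarrow(\DE A,\ \iD,\ -d).
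\]
Hence there are natural isomorphisms
\begin{align*}
HH_\bullet(A)&\cong H_\bullet(\DE A,\ \iD),\\
HC_\bullet(A)&\cong H_\bullet(\DE A[u^{-1}],\ \iD-ud),\\
HC^-_\bullet(A)&\cong H_\bullet(\DE A[\![u]\!],\ \iD-ud),\\
HP_\bullet(A)&\cong H_\bullet(\DE A(\!(u)\!),\ \iD-ud).
\end{align*}
\end{thm}

The theorem will be deduced in \S\ref{pfmain} from the following one, which is proved in \S\ref{pfweight}.

\subsection{A single weight.}

\begin{thm}\label{weight}
Let $w$ be a nonzero integer, and consider the morphism of mixed complexes
\[
\rho_w:(\tau_w\Om A,\ b,\ B)\longrightarrow(\DR(w),\ \iD,\ -d\pa).
\]
There is a chain map $\sigma_w:(\DR(w),\iD)\to(\tau_w\Om A,b)$ such that $\sigma_w\rho_w$ and $\rho_w\sigma_w$ are both homotopic to $w\cdot\Id$. In particular, $\rho_w$ is a homotopy equivalence of the underlying complexes if $w$ is invertible in $\kk$.
\end{thm}

Proposition \ref{sharp} shows that the invertibility of $w$ is also necessary.

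\begin{cor}\label{cors}
{\sf(i)} For any $\kk$, the mixed complex $(\DR(-1),\iD,-d\pa)$ computes $HH(A)$, $HC(A)$, $HC^-(A)$ and $HP(A)$ in all degrees.

{\sf(ii)} If $w>0$ is invertible in $\kk$, then
\[
HC_n(A)\cong H_n(\DR(w)[u^{-1}],\ \iD-u\,d\pa)\qquad\text{for all }n\le w.
\]

{\sf(iii)} If $n>0$ is invertible in $\kk$, then $HH_n(A)\cong\Ker(\iota_\Delta:\DR^nA\to\Om^{n-1})$.
\end{cor}

\begin{proof}
Part (i) is the case $w=-1$. For $w>0$, the kernel of $\Om\to\tau_w\Om$ has no $b$-homology in degrees $\le w$. It therefore has no cyclic homology in those degrees, which gives (ii). For (iii), take $w=n$. The differential of $\DR(n)$ in the top degree is $\iota_\Delta:\DR^nA\to\Om^{n-1}$.
\end{proof}

Thus, in characteristic $p$, the group $HC_n(A)$ is computed by any one weight $w\ge n$ of $\DR_tA$ that is prime to $p$. For $w=1$ the mixed complex $\DR(w)$ is, up to sign, the $X$-complex of \cite{CQ}. Part (iii) is the theorem of \cite[\S5.1]{G}, with only $n$ inverted.

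\subsection{Special case: characteristic zero.}
The next statement explains how $\DE A$ is related to the complex of \cite{G}.

\begin{prop}\label{jet}
Let $\Q\subset\kk$. For $x\in\DE A$, let $\lambda(x)\,t$ be the term of $\sum x_w/w!$ of degree one in $t$. Then $\lambda:\DE A\to\Om$ is surjective, $\lambda\iD=\iota_\Delta\lambda$, and $\lambda d=d\lambda$.
\end{prop}

\begin{proof}
We have $\lambda(\omega e^t)=\omega$ for $\omega\in\Om$, and clearly $\lambda d=d\lambda$. The equation $\pa x=x$ shows that the term of $x$ of degree zero in $t$ is the class of $\lambda(x)$ in $\DR A$. Since $\iD$ raises the degree in $t$ by one, $\lambda(\iD x)=\iota_\Delta\lambda(x)$.
\end{proof}

In characteristic zero one can also dispense with $u$, with $\pa$, and with completions. The weights $\ge0$ form a subcomplex of $(\DR_{t^{\pm1}}A,\ d+\iD)$. Let $K=\bigoplus_{j\ge0}\DR(-1-j)$ be the quotient, and put the $q$-forms of $\DR(-1-j)$ in degree $q+2j$.

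\begin{cor}
If $\Q\subset\kk$, then $HC_\bullet(A)\cong H_\bullet(K,\ d+\iD)$.
\end{cor}

\begin{proof}
By Proposition \ref{maps}, the assignment
\[
\omega u^{-j}\longmapsto(-\pa)^j\rho_{-1}(\omega)=j!\,\rho_{-1-j}(\omega)
\]
is a chain map $(\Om[u^{-1}],b+uB)\to K$. Filter both sides by $j$. The filtrations are finite in each degree, and the map is a quasi-isomorphism on graded pieces by Theorem \ref{weight}.
\end{proof}

\section{Proofs}

\subsection{A contraction of $W$.}
Let $\eps:W\to A\ot R$ be the algebra map that is the identity on $A$ and on $R$ and kills $\Om^{>0}$. It satisfies $\eps\,\iD=0$. In weight $w$ it gives a bimodule map $\eps:W(w)\to A\ot t^w\cong A$.

\begin{lem}\label{contr}
The map $\eps:(W(w),\iD)\to A$ is a homotopy equivalence of complexes of $\kk$-modules.
\end{lem}

\begin{proof}
Define a section $\eta$ of $\eps$ by $\eta(a\ot f)=fa$. Let $U=(A\ot R)\oplus W$, with the first summand in degree $1$. Make $U$ a graded right $W$-module by
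\[
(v,y)\cdot\omega=(v\,\eps(\omega),\ y\omega)\quad(\omega\in\Om),\qquad(a\ot f,\ y)\cdot t=(a\ot ft,\ yt-f\,da).
\]
This is legitimate because $W$ is a free product. When $R=\kk[t,t^{-1}]$, the operator $t$ is invertible because it is triangular with invertible diagonal. Put $D(v,y)=(0,\ \eta(v)+\iD y)$. We claim that
\begin{equation}\label{leib}
D(z\cdot x)=D(z)\cdot x+(-1)^{|z|}z\cdot\iD x\qquad(z\in U,\ x\in W).
\end{equation}

The elements $x$ for which this holds for all $z$ are closed under products, and they include $t^{-1}$ if they include $t$. So it suffices to treat $x=a'$, $t$ and $da'$, with $a'\in A$. For $z=(0,y)$ the claim is the Leibniz rule. Let $z=(a\ot f,0)$. The case $x=a'$ is clear. For $x=t$, the left side is $(0,\ fta-f(ta-at))=(0,fat)$, as required. For $x=da'$, the left side is zero. The right side is zero too, because
\[
z\cdot(ta'-a't)=\bigl(0,\ -f\,da\,a'+f\,d(aa')\bigr)=(0,\ fa\,da')=D(z)\cdot da'.
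\]

Now take $z=(1\ot1,0)$ and write $z\cdot x=(\eps(x),s(x))$. The map $s$ preserves weights and has form degree $1$. Since $D(z)=(0,1)$, formula \eqref{leib} reads $\iD s+s\,\iD=\Id-\eta\eps$.
\end{proof}

\subsection{Comparison with the bar resolution.}
A bimodule is \emph{relatively projective} if it is a direct summand of $A\ot V\ot A$ for some $\kk$-module $V$.

\begin{lem}\label{proj}
For $q\ne w$, the bimodule of $q$-forms in $W(w)$ is relatively projective.
\end{lem}

\begin{proof}
Let $p:W\to\Om$ be the algebra retraction with $p(t)=1$, and let $J=\Ker p$. Thus $W=\Om\oplus J$. The bimodule in question has nonzero degree in $t$, so it is a direct summand of $W/\Om\cong J$. It suffices to treat $J$.

There is an algebra map
\[
W\to\begin{pmatrix}\Om&\Om\ot W\\0&W\end{pmatrix},\qquad\omega\mapsto\begin{pmatrix}\omega&0\\0&\omega\end{pmatrix},\qquad t\mapsto\begin{pmatrix}1&1\ot1\\0&t\end{pmatrix}.
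\]
Its upper right entry is the Fox derivative $\phi:W\to\Om\ot W$. It satisfies $\phi(xy)=p(x)\phi(y)+\phi(x)y$ and kills $\Om$, so it is an $\Om$-bimodule map. Define $\psi:\Om\ot W\to J$ by $\psi(\omega\ot y)=\omega(t-1)y$. Then $\psi\phi=\Id-p$, since both sides obey the same twisted Leibniz rule and agree on $\Om$ and on $t$. Hence $J$ is a direct summand of $\Om\ot W$. By symmetry, it is also a direct summand of $W\ot\Om$.

As $\Om\ot W=(\Om\ot\Om)\oplus(\Om\ot J)$, we conclude that $J$ is a direct summand of $(\Om\ot\Om)\oplus(\Om\ot W\ot\Om)$, with the outer bimodule structure. This has the form $A\ot V\ot A$, because $\Om\cong A\ot T\bar A$ as a left module and $\Om\cong T\bar A\ot A$ as a right module.
\end{proof}

\begin{prop}\label{bar}
For $w\ne0$, the map $\Phi_w:\tau_w\BR\to W(w)$ is a homotopy equivalence of complexes of bimodules. Hence $(\Phi_w)_\natural:\tau_w\Om\to W(w)_\natural$ is a homotopy equivalence.
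\end{prop}

\begin{proof}
Both complexes are $\kk$-split resolutions of $A$, the second by Lemma \ref{contr}, and $\Phi_w$ lifts $\Id_A$. For $w<0$ all their terms are relatively projective, by Lemma \ref{proj}. The claim is then the comparison theorem of relative homological algebra \cite[Ch.~IX, \S6]{M}: a chain map between two such resolutions lifting $\Id_A$ exists and is unique up to homotopy.

For $w>0$, both complexes vanish above degree $w$ and are relatively projective below degree $w$. The comparison theorem still holds for such resolutions $P$ and $P'$. Indeed, the usual induction constructs a chain map in degrees $<w$. It extends uniquely to degree $w$, because $P'_w$ is the module of cycles in $P'_{w-1}$. Likewise, the usual induction constructs a homotopy $P_q\to P'_{q+1}$, $q<w$, between two lifts of $\Id_A$. The homotopy identity in degree $w$ holds because it holds after applying the injective differential $P'_w\to P'_{w-1}$.
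\end{proof}

\subsection{Passing to the commutator quotient.}
It remains to compare $W(w)_\natural=W(w)/[A,W(w)]$ with $\DR(w)$.

\begin{prop}\label{euler}
There is a chain map $\nu:\DR(w)\to W(w)_\natural$ such that $\pi\nu=w\cdot\Id$ and $\nu\pi$ is homotopic to $w\cdot\Id$.
\end{prop}

\begin{proof}
Let $X=(A\ot A)\oplus\Om^1$, with the summands in degrees $0$ and $1$. We write $ata'$ for $a\ot a'\in X$, give $X$ weight one, and put $\iD(da)=ta-at$. This is a complex of bimodules with an evident map to $W$. Put $Y=(W\ot_AX)_\natural$, and define chain maps $\mu,\beta:Y\to W_\natural$ by
\[
\mu(x\ot\xi)=x\xi,\qquad\beta(x\ot\xi)=[x,\xi].
\]

\emph{Step 1: $\beta$ is homotopic to zero.}
We have $Y=(W\ot t)\oplus(W\ot_A\Om^1)_\natural$, and the first summand is a copy of $W$. Define $H:Y\to W_\natural$ by $H(x\ot t)=-dx$, and by $H=0$ on the second summand. It preserves weights. By \eqref{rel},
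\[
(\iD H+H\iD)(x\ot t)=-[t,x]=\beta(x\ot t).
\]
The second summand is spanned by the elements $x\ot da$. In $Y$ we have $x\ot(ta-at)=(ax-xa)\ot t$. Therefore, modulo $[A,W]$,
\[
(\iD H+H\iD)(x\ot da)=-(-1)^{|x|}d(ax-xa)=x\,da-(-1)^{|x|}da\,x=\beta(x\ot da).
\]
So $\beta=\iD H+H\iD$.

\emph{Step 2: an Euler identity.}
Let $\delta:W\to W\ot_AX\ot_AW$ be the even derivation with $\delta(A)=0$ and $\delta(\xi)=1\ot\xi\ot1$ for $\xi=t$ and for $\xi\in\Om^1$. It commutes with $\iD$, as one checks on generators. When $t$ is inverted, $\delta(t^{-1})=-t^{-1}\ot t\ot t^{-1}$. Let
\[
\natural:W\ot_AX\ot_AW\to Y,\qquad x'\ot\xi\ot x''\mapsto\pm\,x''x'\ot\xi,
\]
with the Koszul sign. This chain map kills commutators with $W$, so $\natural\delta$ kills $[W,W]$. Let $E:W\to W$ multiply each homogeneous element by its weight. It is a chain map of $A$-bimodules. We obtain chain maps
\[
\nu=\mu\,\natural\,\delta:W/[W,W]\to W_\natural,\qquad h=\natural\,(E\ot1\ot1)\,\delta:W_\natural\to Y.
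\]
We claim that
\begin{equation}\label{eul}
\nu\pi+\beta h=w\cdot\Id\qquad\text{on }W(w)_\natural.
\end{equation}

Let $x=y_1\ldots y_m$ be a word of weight $w$ in the letters $a,da,t,t^{-1}$. Let $w_j$ be the weight of $y_1\ldots y_j$. Let $x^{(j)}\in W_\natural$ be the rotated word $\pm\,y_{j+1}\ldots y_m\,y_1\ldots y_j$, with the Koszul sign. Thus $w_0=0$, $w_m=w$ and $x^{(m)}=x$. By the Leibniz rule, $\delta(x)$ is a sum over the letters. The letter $y_j$ contributes the following to $(\nu\pi+\beta h)(x)$:
\[
\begin{array}{ll}
x^{(j)}+w_{j-1}\,(x^{(j)}-x^{(j-1)})&\text{if }y_j=t\text{ or }da,\text{ where }w_j=w_{j-1}+1;\\[2pt]
-x^{(j-1)}+w_j\,(x^{(j)}-x^{(j-1)})&\text{if }y_j=t^{-1},\text{ where }w_j=w_{j-1}-1;\\[2pt]
0&\text{if }y_j\in A,\text{ where }w_j=w_{j-1},\ x^{(j)}=x^{(j-1)}.
\end{array}
\]
In every case this equals $w_jx^{(j)}-w_{j-1}x^{(j-1)}$. The sum over $j$ telescopes to $wx$, which proves \eqref{eul}.

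By Step 1, the map $\beta h$ is homotopic to zero, so $\nu\pi$ is homotopic to $w\cdot\Id$. Finally, $\pi\beta=0$ and $\pi$ is surjective, so \eqref{eul} gives $\pi\nu=w\cdot\Id$.
\end{proof}

\subsection{Proof of Theorem \ref{weight}.}\label{pfweight}
We have $\rho_w=\pi\circ(\Phi_w)_\natural$. By Proposition \ref{bar}, the map $(\Phi_w)_\natural$ has a homotopy inverse $\Psi$. Put $\sigma_w=\Psi\nu$. By Proposition \ref{euler},
\[
\sigma_w\rho_w\simeq w\,\Psi(\Phi_w)_\natural\simeq w\cdot\Id,\qquad\rho_w\sigma_w\simeq\pi\nu=w\cdot\Id.\qquad\Box
\]

\subsection{An acyclicity lemma.}
Call a translation module \emph{cofree} if it has the form $V\ot\kk[t]$, where $V$ is a $\kk$-module graded in weights $\ge0$ and translations act on the second factor only. Let $\Exp_nN$ denote the module of finite sequences $(x_0,\ldots,x_n)$ satisfying \eqref{appell}. For $N=V\ot\kk[t]$, setting $t=0$ shows that these sequences are exactly
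\begin{equation}\label{cofree}
x_w=\sum_{j\le w}\tbinom wj\,v_j\ot t^{w-j},\qquad v_j\in V(j)\ \text{ arbitrary}.
\end{equation}

The functor $\Exp$ is only left exact. The following lemma is a substitute for exactness.

\begin{lem}\label{acyc}
Let $C$ be a chain complex of translation modules. Assume that

{\sf(a)} each $C_q$ is a quotient of a cofree module;

{\sf(b)} $m^2\cdot H_q(C)(m)=0$ whenever $m>\max(q,0)$.

\noindent Then $\Exp C$ is acyclic.
\end{lem}

\begin{proof}
Fix $n\ge0$, and for $m>n$ put $c_m=m^2\prod_{w\le n}\binom mw$. If $p$ is a prime and $m=p^r-1>n$, then $\binom mw\equiv(-1)^w \pmod p$ for $w\le m$, so $p$ does not divide $c_m$. Hence the $c_m$ generate the unit ideal of $\Z$. Choose a finite set $S$ of integers $m>n$, and integers $\lambda_m\in c_m\Z$, with $\sum_{m\in S}\lambda_m=1$.

Put $T(N)=\bigoplus_{m\in S}N(m)$. This is an exact functor of $N$. Define a natural map $\gamma:T(N)\to\Exp_nN$ by
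\[
\gamma\bigl((y_m)_{m\in S}\bigr)_w=\sum_{m\in S}\frac{\lambda_m}{\binom mw}\;\pa^{[m-w]}y_m\qquad(w\le n).
\]
The coefficient of the $m$-th term is an integer divisible by $m^2$. Condition \eqref{appell} follows from the identity $\binom mw\binom wj=\binom m{w-j}\binom{m-w+j}j$.

Let $n'=\max S$, and let $\Exp_{n'}N\to T(N)$ pick out the components $x_m$, $m\in S$. We have $\pa^{[m-w]}x_m=\binom mwx_w$ and $\sum\lambda_m=1$. So the composite of this map with $\gamma$ is the restriction map $\Exp_{n'}N\to\Exp_nN$.

Iterating, we obtain integers $n_0<n_1<\ldots$, exact functors $T_r$, and natural maps
\[
\ldots\longrightarrow\Exp_{n_{r+1}}\longrightarrow T_r\xrightarrow{\ \gamma_r\ }\Exp_{n_r}\longrightarrow T_{r-1}\longrightarrow\ldots
\]
The interleaved towers $(T_rN)$ and $(\Exp_{n_r}N)$ have the same limit $\Exp N$, and the same $\lim^1$. If $N$ is cofree, the second tower has surjective transition maps by \eqref{cofree}, so $\lim^1T_rN=0$. The functors $T_r$ are exact, and $\lim^1$ is right exact on towers. So $\lim^1T_rN=0$ also for every quotient $N$ of a cofree module.

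By (a), we therefore have an exact sequence of complexes
\[
0\longrightarrow\Exp C\longrightarrow\prod_rT_rC\xrightarrow{\ \Id-\theta\ }\prod_rT_rC\longrightarrow0,
\]
where $\theta$ is given by the transition maps. The $q$-th homology of the product is $\prod_rT_r(H_qC)$. By (b), the map $\gamma_r$ vanishes on $T_r(H_qC)$ as soon as $n_r\ge q$. Thus $\theta$ is nilpotent on the $q$-th homology, and $\Id-\theta$ is a quasi-isomorphism. Hence $\Exp C$ is acyclic.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}\label{pfmain}
Put $\Om$ in weight zero, and consider the map
\[
\Om\ot\kk[t]\longrightarrow\DR_tA,\qquad\omega\ot t^w\longmapsto\rho_w(\omega).
\]
By Proposition \ref{maps}, it is a map of complexes of translation modules, for the differentials $b$ and $\iD$. By \eqref{cofree} we have $\Exp(\Om^q\ot\kk[t])=\Om^q$, and applying $\Exp$ to this map gives $\rho$. Let $C$ be its cone. Then $\Exp C$ is the cone of $\rho$, and it suffices to verify the hypotheses of Lemma \ref{acyc}.

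The modules $\Om^q\ot\kk[t]$ are cofree. The module $\DR_t^qA$ is the sum of the images of the maps
\begin{gather*}
\Om^{q_0}\ot\ldots\ot\Om^{q_n}\ot\kk[t_0,\ldots,t_n]\longrightarrow\DR^q_tA,\qquad q_0+\ldots+q_n=q,\\
\omega_0\ot\ldots\ot\omega_n\ot t_0^{j_0}\cdots t_n^{j_n}\longmapsto\omega_0t^{j_0}\ldots\omega_nt^{j_n}.
\end{gather*}
These are maps of translation modules, if the product of the $\Om^{q_i}$ is given weight $q$ and all the $t_i$ are translated simultaneously. Their sources are cofree, since
\[
\kk[t_0,\ldots,t_n]=\kk[t_1-t_0,\ldots,t_n-t_0]\ot\kk[t_0].
\]
This proves (a).

Let $m>\max(q,0)$. The map $\Om\to\tau_m\Om$ induces isomorphisms on homology in degrees $\le m$. By Theorem \ref{weight}, the kernel and cokernel of $\rho_m$ on homology in those degrees are killed by $m$. The module $H_q(C)(m)$ is an extension of such a kernel by such a cokernel, so it is killed by $m^2$. This proves (b), and the theorem.\qed

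\section{Complements}

\subsection{Sharpness.}
We first show that the original complex cannot be used in positive characteristic.

\begin{prop}\label{fail}
Let $\kk$ be a field of characteristic $p$, and let $A=\kk[x]/(x^2)$. Then the complex $(\bom A(\!(u)\!),\iota_\Delta-ud)$ is acyclic, while the reduced periodic cyclic homology of $A$ is nonzero.
\end{prop}

\begin{proof}
The part of $\bom A$ of degree $m\ge1$ in $x$ has the basis $x(dx)^{m-1},\ (dx)^m$, and $d$ maps the first element to the second. An operator of form degree $-1$ that preserves this part and anticommutes with $d$ must vanish on it. So $\iota_\Delta=0$, and the complex is acyclic. On the other hand,
\[
b\,(dx)^p=(1+(-1)^p)\,x(dx)^{p-1}=0,\qquad B\bigl(x(dx)^{p-1}\bigr)=\sum_{j=0}^{p-1}(-1)^{(p-1)j}(dx)^p=0.
\]
So the part of degree $p$ is a nonzero direct summand of $(\bom A,b,B)$ with zero differentials.
\end{proof}

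The divided powers in Theorem \ref{main} cannot be omitted either. In characteristic $p$ we have $\pa^p=p!\,\pa^{[p]}=0$, so the equation $\pa x=x$ has no nonzero solution among ordinary series $\sum x_w$.

\begin{prop}\label{sharp}
Let $A=\kk[x]$ and $w\ne0$. On the part of $HH_1(A)$ of degree one in $x$, the map $\rho_w$ induces multiplication by $-w$ between free $\kk$-modules of rank one. In particular, $\rho_w$ is a quasi-isomorphism only if $w$ is invertible, and the factor $w$ in Theorem \ref{weight} cannot be replaced by any element outside $w\kk$.
\end{prop}

\begin{proof}
In degree one in $x$, the complex $\tau_w\Om$ has the basis $x,\ dx$, and $\DR(w)$ has the basis $x\,t^w,\ dx\,t^{w-1}$. The differentials $b$ and $\iD$ vanish on these bases. Modulo commutators, $\rho_w(dx)=-(t^w)^{[1]}\langle dx\rangle=-w\,dx\,t^{w-1}$.
\end{proof}

\subsection{The Chern character.}
In our model the Chern character is given by the Chern-Weil formula, over any ring. Let $e\in A$ be an idempotent. Put
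\[
F=ete-u\,e\,de\,de\in(\Om*\kk[t])[u],\qquad F^0:=e.
\]
Let $F_{m,j}\in\DR_t^{2j}A$ be the class of the coefficient of $u^j$ in $F^m$. It has weight $m+j$. So
\[
\exp F=\sum_{m,j}u^j\,\frac{F_{m,j}}{m!}
\]
is a divided power series: its coefficient of $u^j/(m+j)!$ is the integer multiple $\frac{(m+j)!}{m!}F_{m,j}$.

\begin{prop}
The series $\exp F$ is a cycle in $(\DE A[\![u]\!],\ \iD-ud)$. Under Theorem \ref{main}, its class is the Chern character of $e$ in $HC_0^-(A)$.
\end{prop}

\begin{proof}
We have $F=eFe$ and $F(t+c)=F+ce$. The binomial formula then gives \eqref{appell} for the coefficient of each $u^j$.

Put $D=\iD-ud$. From $e\,de\,e=0$ we get $e\,(de)^3e=0$ and
\[
e\,\iD(e\,de\,de)\,e=-e\,t\,de\,e-e\,de\,t\,e=-e\,d(ete)\,e.
\]
Hence $e(DF)e=0$, and so $e\,D(F^m)\,e=0$ for all $m$. For any $y=eye$, the identity $e\,de\,e=0$ also shows that $Dy\equiv e(Dy)e$ modulo commutators. Thus $\iD F_{m,j}=dF_{m,j-1}$, which says that $\exp F$ is a cycle.

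The Chern character is natural, and its image in $HH_0(A)$ is the class of $e$ \cite[\S8.3]{L}. So we may assume that $A=\kk[e]\cong\kk\times\kk$. Then $HH_n(A)=0$ for $n>0$, and $HC^-_0(A)\to HH_0(A)$ is bijective. The map $x\mapsto x_0\in A/[A,A]$ inverts $\rho$ on $HH_0$. It sends the $u^0$-term of $\exp F$ to $e$, as required.
\end{proof}

{\small
\begin{thebibliography}{CPRS}
\bibitem[CPRS]{CPRS} A. Carey, J. Phillips, A. Rennie, F. Sukochev, \emph{The local index formula in semifinite von Neumann algebras I: spectral flow}, arXiv:math/0411019.
\bibitem[CQ]{CQ} J. Cuntz, D. Quillen, \emph{Cyclic homology and nonsingularity}, J. Amer. Math. Soc. \textbf{8} (1995), 373--442.
\bibitem[F]{F} R. Fox, \emph{Free differential calculus I}, Ann. of Math. \textbf{57} (1953), 547--560.
\bibitem[G]{G} V. Ginzburg, \emph{Double derivations and cyclic homology}, arXiv:math/0505236.
\bibitem[GS1]{GS1} V. Ginzburg, T. Schedler, \emph{Free products, cyclic homology, and the Gauss-Manin connection}, with an appendix by B. Tsygan, Adv. Math. \textbf{231} (2012); arXiv:0803.3655.
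\bibitem[GS2]{GS2} V. Ginzburg, T. Schedler, \emph{A new construction of cyclic homology}, Proc. London Math. Soc. \textbf{112} (2016); arXiv:1201.6635.
\bibitem[JLO]{JLO} A. Jaffe, A. Lesniewski, K. Osterwalder, \emph{Quantum $K$-theory I. The Chern character}, Comm. Math. Phys. \textbf{118} (1988), 1--14.
\bibitem[L]{L} J.-L. Loday, \emph{Cyclic homology}, 2nd ed., Springer, 1998.
\bibitem[M]{M} S. Mac Lane, \emph{Homology}, Springer, 1963.
\bibitem[NS]{NS} T. van Nuland, W. van Suijlekom, \emph{Cyclic cocycles in the spectral action}, arXiv:2104.09899.
\bibitem[Q]{Q} D. Quillen, \emph{Algebra cochains and cyclic cohomology}, Publ. Math. IH\'ES \textbf{68} (1988), 139--174.
\bibitem[T]{T} B. Tsygan, \emph{On noncommutative differential forms}, available on the author's web page.
\bibitem[Y]{Y} W.-K. Yeung, \emph{A higher Hodge extension of the Feigin-Tsygan theorem}, arXiv:2202.09499.
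\end{thebibliography}}

\end{document}
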